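# Uniform annealing gap for XORSAT on trees, and its closing when the boundary is removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medina and Serbyn mapped quantum annealing of two families of 3-XORSAT instances with degenerate solutions to Ising models. Their numerics indicated a constant gap on a tree hypergraph and a vanishing gap on its closure. We obtain rigorous bounds for much larger classes of $k$-XORSAT instances, in which every variable enters at most two clauses. On every tree the gap exceeds a constant depending only on $k$, along the entire annealing path. This includes the critical point of the Bethe lattice, where the bulk orders without closing the gap. For instances without boundary and of diameter $D$, the gap is at least $e^{-O(D)}$ in the satisfiable case and at least $(1-s)e^{-O(D)}$ in the unsatisfiable case, where $s$ is the annealing parameter. On the closure of the tree, we prove that the minimum gap vanishes with the problem size, but no faster than a power.

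## I. Introduction

The running time of the quantum adiabatic algorithm is controlled by the smallest gap between the two lowest levels accessible to the evolution [1]. For 3-regular 3-XORSAT with a unique solution, there is strong evidence that this gap is exponentially small [2]. Medina and Serbyn [3] considered instances with exponentially many solutions. The degeneracy produces conserved charges, and their duality restricts the Hamiltonian to the sector of the initial state. Their DMRG data suggest a constant gap on complete tree hypergraphs, with up to $N=189$ variables. On the closure of these trees they found a gap of order $N^{-0.77}$, with up to $N=69$ variables. They left the unsatisfiable closure open.

The dual of a tree instance is a transverse-field Ising ferromagnet with a longitudinal field on its boundary only. The strongest general gap theorem we know for such models comes from Lee–Yang theory [4,5] and bounds the gap below by twice the *smallest* longitudinal field. It gives nothing once a single interior vertex is present. On trees, Martinelli, Sinclair and Weitz, and then Martinelli and Wouts for the quantum model, proved fast Glauber dynamics with plus boundary conditions [6]. Those results concern a Markov chain at fixed positive temperature and do not bound the gap of the Hamiltonian. At zero temperature, Ising trees have been studied numerically [7,8]. Gapped local excitations across a Bethe-lattice transition were found in a spherical model and conjectured more generally [9].

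In this work we prove three results. Theorem 1 gives a uniform gap for trees of arbitrary shape and any clause size $k\ge3$. Theorem 2 bounds the gap of instances without boundary, satisfiable or not, in terms of their diameter. Theorem 3 shows that the gap of the closed tree tends to zero.

Section II introduces the model and the correlation inequalities we use. Section III treats trees and then closed hypergraphs. Section IV discusses what remains open. Three supporting lemmas are proved in the appendices.

## II. XORSAT model and its Ising dual

### A. Annealing Hamiltonian

An instance has $N$ variables and $M$ clauses, each containing exactly $k\ge3$ variables. We assume that every variable enters one or two clauses and that two clauses share at most one variable. Let $P_v=\pm\prod_{i\in v}\sigma^z_i$ equal $+1$ when clause $v$ is satisfied. Up to a constant, the annealing Hamiltonian is

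$$H(s)=-\Gamma\sum_vP_v-J\sum_i\sigma^x_i,\qquad \Gamma=s,\quad J=1-s .\tag{1}$$

We write $\lambda=J/\Gamma$. The evolution starts in $|\!\to\cdots\to\rangle$ and stays in the span of the states $\prod_{v\in U}P_v|\!\to\cdots\to\rangle$, where $U$ is a set of clauses. This is the sector in which all conserved charges equal $+1$. We denote the gap in this sector by $\Delta(s)$.

The dual graph $\mathcal G$ has a vertex for each clause and an edge for each variable that enters two clauses. We assume it is connected. On the states above, $P_v$ toggles the membership of $v$ in $U$, while $\sigma_i^x$ is diagonal. This gives the duality of Refs. [2,3]:

$$H=-\Gamma\sum_vX_v-J\sum_{\{u,v\}\in\mathcal G}Z_uZ_v-J\sum_v(k-\deg v)Z_v .\tag{2}$$

If some variable enters only one clause, the $2^M$ states are orthonormal and Eq. (2) acts on its full Hilbert space. Otherwise we call the instance *closed*. Then $\mathcal G$ is $k$-regular and $\prod_vP_v=\pm1$. Equation (2) is restricted to $\prod_vX_v=+1$ if the instance is satisfiable, and to $\prod_vX_v=-1$ if it is not.

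We take $0<s<1$ below. The lower bounds extend to the endpoints by continuity.

### B. Imaginary-time correlations

Assign to each vertex a *line* $Z_v(t)=\pm1$, $|t|\le\beta$, which is a stationary process flipping at rate $\Gamma$. Reweight these processes by $e^{-\int E\,dt}$, where $E$ is the diagonal part of Eq. (2). The limit $\beta\to\infty$ gives the ground-state correlations. Define the matrices

$$C_{uv}(t)=\langle Z_u(0)Z_v(t)\rangle-\langle Z_u\rangle\langle Z_v\rangle,\qquad \chi=\int_{-\infty}^\infty C(t)\,dt .$$

By the Trotter formula this measure is a limit of classical Ising ferromagnets. It therefore inherits the following inequalities.

- **Griffiths** [10]. Products of spins have nonnegative averages and are positively correlated, also in the presence of ferromagnetic multispin couplings. These averages increase when couplings are added, $\Gamma$ is lowered, or spins are frozen to $+1$. They decrease when lines are cut.
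- **FKG** [11]. Increasing functions are positively correlated.
- **GHS** [12]. The entries of $C(t)$ decrease when nonnegative longitudinal fields are increased.
- **Lebowitz–Newman** [13]. In zero field, $\langle Z_xZ_A\rangle\le\sum_{y\in A}\langle Z_xZ_y\rangle\langle Z_{A\setminus y}\rangle$. Here $Z_A$ is a product over a set of space-time points.
- **Simon** [14]. In zero field, $C(t+t')\le C(t)C(t')$ entrywise for $t,t'\ge0$.

Let $\Delta_0$ be the gap on the full Hilbert space. Let $\mathsf A_F$ be the adjacency matrix of an edge set $F$. Appendix A derives the following standard consequences.

**Lemma 1.** (a) $\Delta_0$ is the slowest exponential decay rate among the entries of $C(t)$.

In zero field, on a graph of maximum degree at most $k$, the following also hold.

(b) $\|C(t)\|\ge e^{-\Delta_0t}$ and $\Delta_0\ge\ln2/\|\chi\|$.

(c) For $J\ge J'$, $\|\chi_J\|^{-1}\ge\|\chi_{J'}\|^{-1}-k(J-J')$. This also holds with the maximum row sum as the norm. Moreover, $\chi(\mathcal G)\le\chi(\mathcal G\setminus F)+J\chi(\mathcal G)\mathsf A_F\chi(\mathcal G)$ entrywise.

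(d) $C(0)\le\Gamma\chi$ entrywise, $\|C(0)\|^2\le\Gamma\|\chi\|$, and $\|\chi\|\le2\|C(0)\|/\Delta_0$.

## III. Gap along the annealing path

### A. Tree hypergraphs

**Theorem 1.** For each $k\ge3$ there is $c_k>0$ such that $\Delta(s)\ge c_k$ for all $s\in[0,1]$ and all instances whose dual graph is a tree.

Embed the dual tree $T$ in the infinite $k$-regular tree $\mathbb T$, and put $b=k-1$. Equation (2) is the Ising model on $\mathbb T$ with all spins outside $T$ frozen to $+1$. By GHS and Lemma 1(a), enlarging $T$ can only lower the gap. The theorem thus also shows that the gaps of the complete trees of Ref. [3] decrease to a positive limit.

We cover the path by two arguments. The first ignores the boundary field and works slightly beyond the onset of order. The second uses the order that the boundary induces.

#### 1. Paramagnetic side and critical point

Set $\Gamma=1$ and remove the longitudinal field. Let $c(r,t)$ be the increasing limit of $C_{xy}(t)$ over finite subtrees, where $r=d(x,y)$. Consider the set of $\lambda$ for which $c(r,0)\le b^{-r}$ for all $r$. Finite-volume correlations are continuous and increasing in $\lambda$, and $c(1,0)\to1$ as $\lambda\to\infty$. This set is therefore a closed interval $[0,\lambda_c]$. Critical bounds of this type on graphs of exponential growth appear in Ref. [15].

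Take $\lambda=\lambda_c$. Griffiths' inequality gives $c(r,t)^2\le c(2r,0)$, and Cauchy–Schwarz gives $c(r,t)\le c(0,t)$. Hence

$$c(r,t)\le\min\{b^{-r},c(0,t)\}.\tag{3}$$

We claim that $c(0,t)\to0$. This is trivial if $\lambda_c=0$. Otherwise we apply Gaussian domination [16] to a single edge $\{x,y\}$, in a finite subtree symmetric about that edge.

The weight of the edge is proportional to $\exp[-\frac\lambda2\int(Z_x-Z_y)^2]$. Replace $Z_x-Z_y$ by $Z_x-Z_y-f(t)$ and write the weight as an integral over Gaussian white noise $\xi$. The partition function becomes $\mathbb E_\xi[|\Phi(\xi)|^2e^{-i\int\xi f}]$, where $\Phi$ is the contribution of one half of the tree. It is largest at $f=0$. Expanding to second order gives

$$\Big\langle\Big(\int f\,(Z_x-Z_y)\Big)^2\Big\rangle\le\lambda^{-1}\int f^2 .$$

In the infinite-volume limit this holds for every edge. Let $\bar Z_x=t^{-1}\int_0^tZ_x$. For $d(x,y)=r$, the triangle inequality gives $\langle(\bar Z_x-\bar Z_y)^2\rangle\le r^2/(\lambda t)$. Since $c(0,t)$ is decreasing,

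$$c(0,t)\le\langle\bar Z_x^2\rangle=\langle\bar Z_x\bar Z_y\rangle+\tfrac12\langle(\bar Z_x-\bar Z_y)^2\rangle\le b^{-r}+\frac{r^2}{2\lambda t}.$$

Letting $t\to\infty$ and then $r\to\infty$ proves the claim.

The matrix with ones at distance $r$ on $\mathbb T$ has norm at most $(r+1)b^{r/2}$. To see this, fix an end of $\mathbb T$ and use the Schur test with a weight that drops by $b^{-1/2}$ at each step away from it. For each $j=0,\dots,r$, the vertices reached by $j$ steps toward the end and $r-j$ steps away contribute at most $b^{r/2}$. By Eq. (3), every finite subtree satisfies

$$\|C(t)\|\le q(t):=\sum_{r\ge0}(r+1)b^{r/2}\min\{b^{-r},c(0,t)\}.$$

Here $q(0)<\infty$, and $q(t)\to0$ by dominated convergence. Choose $t_0$ with $q(t_0)\le1/2$. Simon's inequality gives $\|C(nt_0)\|\le2^{-n}$, so $\|\chi\|\le\chi_*:=2t_0(q(0)+1)$.

By Lemma 1(c), $\|\chi\|\le2\chi_*$ for all $\lambda\le\lambda_1:=\lambda_c+1/(2k\chi_*)$. Restoring the boundary field only decreases $C(t)$, by GHS. Lemma 1(a,b) then gives, in the original units,

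$$\Delta\ge\frac{\Gamma\ln2}{2\chi_*}\qquad(\lambda\le\lambda_1).\tag{4}$$

The strict inequality $\lambda_1>\lambda_c$ is what allows the next argument to take over.

#### 2. Ordered side: expansion in wires

Now set $J=1$ and $\Gamma\le\Gamma_1:=1/\lambda_1$. All constants below depend only on $k$. A *branch* is a component of $\mathbb T$ with one edge deleted. Its root is the endpoint of that edge. Appendix B proves that branches stay magnetized in a time slab of fixed width.

**Lemma 2.** There are $L,\mu>0$ with the following property. Restrict the model to any branch and to times in $[-L,L]$, keeping the spins of the branch outside $T$ frozen. Then the root $w$ has $\langle Z_w(0)\rangle\ge\mu$.

To turn this into decay of $C(t)$, we use a two-replica form of the random-parity expansion [17,18]. On $\mathbb Z^d$, random currents give the analogous off-critical decay for the classical model [19]. Here the tree geometry permits a direct argument.

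Let $Z'$ be an independent replica and $\tau=ZZ'$. Then

$$C_{xy}(t)=2\big\langle Z_x(0)Z_y(t)\,\mathbf 1[\tau_x(0)=\tau_y(t)=-1]\big\rangle .\tag{5}$$

The interaction of the two replicas on an edge is

$$Z_uZ_v(1+\tau_u\tau_v)=2\sum_{\epsilon=\pm1}Z_u\mathbf 1[\tau_u=\epsilon]\,Z_v\mathbf 1[\tau_v=\epsilon].$$

Expand its exponential at finite $\beta$. Each term is a finite set of *bridges*, each with an edge, a time and a label $\epsilon$. A bridge to a frozen vertex must have label $+1$. Each bridge leaves a *mark* on its unfrozen endpoints. The two insertions in Eq. (5) also count as marks.

Consider a line with marks at $t_1<\dots<t_n$, and put $\ell_i=t_{i+1}-t_i$. Its average vanishes for odd $n$. For even $n\ge2$ it equals

$$\frac12\prod_{i\ \rm odd}\mathbf 1[\epsilon_i=\epsilon_{i+1}]e^{-2\Gamma\ell_i}\prod_{i\ \rm even}\frac{1+\epsilon_i\epsilon_{i+1}e^{-4\Gamma\ell_i}}2 .\tag{6}$$

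This follows because $Z\mathbf 1[\tau=\epsilon]=(Z+\epsilon Z')/2$ relaxes at rate $2\Gamma$, while $\tau$ relaxes at rate $4\Gamma$.

All weights are thus nonnegative. The intervals $[t_i,t_{i+1}]$ with odd $i$, joined by the bridges, form disjoint paths and loops with constant labels. We call the path starting at $(x,0)$ the *wire*. In Eq. (5) it has label $-1$. It cannot end at a frozen vertex, so it ends at $(y,t)$.

Fix the geometry $\omega$ of a wire from $(x,0)$ to $(y,t)$, give it label $\epsilon$, and sum over all other bridges. Up to powers of two, Eq. (6) factorizes at the ends of the wire's intervals. The sum therefore rebuilds two replicas on the region $\Omega$ left after these intervals are deleted. The newly created endpoints $p$, which we call *pins*, carry the constraint $\tau(p)=\epsilon$. The normalized weight of the wire is

$$w(\omega)Q^\epsilon(\omega),\qquad Q^\epsilon(\omega)=\Big\langle\prod_p\mathbf 1[\tau(p)=\epsilon]\Big\rangle_\Omega,$$

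where $w\ge0$ does not depend on $\epsilon$. The wires with label $+1$ form part of the expansion of $\langle Z_xZ_y\mathbf 1[\tau_x=\tau_y=1]\rangle$. Consequently

$$C_{xy}(t)=2\int w\,Q^-\,d\omega,\qquad \int w\,Q^+\,d\omega\le1 .\tag{7}$$

**Lemma 3.** Suppose that $\nu$ pins lie in disjoint subregions of $\Omega$. Suppose also that each subregion, taken in isolation, has single-replica magnetization at least $m$ at its pin. Then $Q^-\le e^{-2m^2\nu}Q^+$.

*Proof.* Add a spin $\zeta$ with weight $\prod_p[1+\zeta Z(p)Z'(p)]/2$. This is a limit of ferromagnetic three-spin couplings, and $\langle\zeta\rangle=(Q^+-Q^-)/(Q^++Q^-)$. By Griffiths' inequality, $Q^-/Q^+$ can only increase when we isolate the subregions and drop all other pins. The ratio then factorizes. A pin of magnetization $m_p$ has $\langle\tau(p)\rangle=m_p^2$, so it contributes $(1-m_p^2)/(1+m_p^2)\le e^{-2m^2}$. ∎

#### 3. Ordered side: counting pins

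Divide time into open windows $I_j=(j\ell,(j+1)\ell)$ with $\ell\ge2L$. Take $t=n\ell$, and let $\beta>t$ be a multiple of $\ell$. A *cell* $(v,j)$ is the part of line $v\in T$ in window $I_j$. A cell is *good* if it contains a mark, and its marks are at distance at least $\delta$ from one another and from the ends of $I_j$. Otherwise it is *bad*. Appendix C proves the following.

**Lemma 4.** For every $\varepsilon>0$ one can choose $\ell\ge 2L$ and $\delta>0$ as follows. For any set $\mathcal S$ of cells, the terms of the average in Eq. (5) for which all cells of $\mathcal S$ are bad have total weight at most $\varepsilon^{|\mathcal S|}$.

Let $\mathcal A$ be the set of cells met by the wire, and let $a=|\mathcal A|$. This set is connected in $T\times\mathbb Z$, contains $(x,0)$ or $(x,-1)$, and has $a\ge n$. There are at most $2[e(k+2)]^a$ such sets of size $a$. Fix $\varepsilon$ by $2e(k+2)\varepsilon^{1/4}=1/2$. The terms with at least $a/4$ bad cells in $\mathcal A$ then have total weight at most

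$$\sum_{a\ge n}2[e(k+2)]^a\,2^a\,\varepsilon^{a/4}=4\cdot2^{-n}.\tag{8}$$

For the other terms we use the tree geometry. Let $V_j=\{v:(v,j)\in\mathcal A\}$. Call $(v,j)\in\mathcal A$ *exposed* if deleting some edge at $v$ cuts off a branch disjoint from $V_j$.

At least half of the cells of $\mathcal A$ are exposed. Indeed, the leaves of the subtree spanned by $V_j$ belong to $V_j$ and are exposed. An unexposed vertex has degree $k\ge3$ in that subtree, and a tree has fewer such vertices than leaves.

The branches chosen for different vertices of $V_j$ are disjoint. Two intersecting branches are either nested or cover $\mathbb T$. For branches attached to different vertices of $V_j$, either case would put a vertex of $V_j$ inside one of them.

Thus at least $a/4\ge n/4$ cells of $\mathcal A$ are both good and exposed. In such a cell the wire cannot cover the whole window, because the cell contains a mark. It therefore has a pin $p=(v,t')$ in the cell, adjoining an interval of length $\delta$ in $\Omega$. As the subregion of $p$, take this interval together with the chosen branch during $I_j$. These subregions are disjoint and lie in $\Omega$.

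Let $w$ be the root of the branch and $t_j$ the midpoint of $I_j$. Within the subregion, Griffiths' inequality and Lemma 2 give

$$\langle Z(p)\rangle\ge\langle Z(p)Z_w(t')\rangle\,\langle Z_w(t')Z_w(t_j)\rangle\,\langle Z_w(t_j)\rangle\ge c_\delta e^{-2\Gamma_1\ell}\mu=:m .$$

Here $c_\delta>0$ is the correlation between the endpoints of two coupled lines of length $\delta$ at $\Gamma=\Gamma_1$. The bound also holds if $w$ is frozen.

Having $n/4$ such pins is a property of the wire alone. Lemma 3 and Eqs. (7) and (8) therefore give

$$C_{xy}(n\ell)\le2e^{-m^2n/2}+8\cdot2^{-n},$$

uniformly in $\beta$ and $T$. By Lemma 1(a), in the original units,

$$\Delta\ge\frac{Jm^2}{2\ell}\qquad(\lambda\ge\lambda_1).\tag{9}$$

We have $\Gamma\ge1/(1+\lambda_1)$ in Eq. (4) and $J\ge\lambda_1/(1+\lambda_1)$ in Eq. (9). This proves Theorem 1. ∎

### B. Closed hypergraphs

**Theorem 2.** For each $k\ge3$ there is $\gamma_k>0$ with the following property. A closed instance whose dual graph has diameter $D$ satisfies $\Delta(s)\ge\gamma_k^D$ if it is satisfiable, and $\Delta(s)\ge(1-s)\gamma_k^D$ if it is not.

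Work in the eigenbasis of the $X_v$, labelled by the set $A$ of violated clauses. Up to a constant, $H$ has diagonal entries $2\Gamma|A|$. It has entries $-J$ between $A$ and $A\oplus e$ for each edge $e$, where $\oplus$ denotes symmetric difference. Satisfiable instances correspond to even $|A|$, and unsatisfiable ones to odd $|A|$.

Let $\psi$ and $\phi$ be the positive ground states of these two sectors, with energies $E_0$ and $E_1$ and with $\psi(\emptyset)=1$. On the time interval $[-\beta,0]$, we have $\langle Z_A(0)\rangle\to\psi(A)$. Likewise, $e^{\beta(E_1-E_0)}\langle Z_x(-\beta)Z_A(0)\rangle$ tends to a positive multiple of $\phi(A)$. For even $B$, the Griffiths and Lebowitz–Newman inequalities give

$$\psi(A\oplus B)\ge\psi(A)\psi(B),\qquad \phi(A\oplus B)\ge\phi(A)\psi(B),\qquad \phi(A)\le\sum_{v\in A}\phi(v)\psi(A\setminus v).\tag{10}$$

Comparison with an isolated edge gives

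$$\psi(e)\ge\frac{J}{2\Gamma+\sqrt{4\Gamma^2+J^2}}\ge\theta:=\frac{J}{J+4\Gamma}.$$

#### 1. Satisfiable instances

At $J=0$ we have $\|\chi\|=1/\Gamma$. For $\lambda\le1/(2k)$, Lemma 1(b,c) therefore gives $\Delta\ge\Delta_0\ge(\Gamma/2)\ln2$, a constant. Assume from now on that $\lambda\ge1/(2k)$, so that $\theta\ge\kappa:=1/(1+8k)$.

The gap $\Delta$ is that of the Markov chain jumping from $A$ to $A\oplus e$ at rate $J\psi(A\oplus e)/\psi(A)$. By Eq. (10), these rates lie in $[J\theta,J/\theta]$. A trajectory with $n$ jumps has density

$$J^n\exp\Big[-\int_0^t(2\Gamma|A_{t'}|-E_0)\,dt'\Big]\frac{\psi(A_t)}{\psi(A_0)} .\tag{11}$$

Run two independent copies $A_t,B_t$ with $A_0\oplus B_0=\{u,v\}$. The time intervals on which they disagree, joined by the jumps of both copies, form disjoint paths and loops. Let $\mathcal J_t$ be the event that, by time $t$, one path joins $(u,0)$ to $(v,0)$.

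On this event, exchange the two copies along that path, as in the switching lemma [12,17]. This swaps the initial states and leaves the final states unchanged. It also preserves $|A_{t'}|+|B_{t'}|$ and the total number of jumps. The exchange is an involution and preserves the product of the densities (11). Hence $f(A_t)-f(B_t)$ has zero mean on $\mathcal J_t$ for every function $f$. For an eigenfunction with decay rate $\Delta$,

$$e^{-\Delta t}|f(A_0)-f(B_0)|\le2\|f\|_\infty\Pr(\mathcal J_t^c).\tag{12}$$

Since $f$ is not constant, we can choose $A_0,B_0$ with $f(A_0)\ne f(B_0)$.

Until they join, the paths from $u$ and $v$ end at distinct vertices $u_t,v_t$. Let $w$ be a neighbour of $u_t$ closer to $v_t$. There are three cases.

- If $w=v_t$, a jump on $\{u_t,w\}$ joins the paths.
- If the copies agree at $w$, that jump moves $u_t$ to $w$.
- Otherwise, a jump on $\{w,w'\}$ with $w'\notin\{u_t,v_t\}$ makes them agree at $w$ without moving $u_t$ or $v_t$, and the previous case applies. Such a $w'$ exists because $k\ge3$.

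Only jumps on the at most $3k$ edges touching $u_t,v_t,w$ can interfere. Their total rate is at most $6kJ/\theta$, while each desired jump has rate at least $2J\theta$. During a time $\theta/J$, the desired one or two jumps are the only jumps on these edges with probability at least $p=2\theta^4e^{-6k}$.

From any state, the paths therefore join within time $D\theta/J$ with probability at least $p^D$. Equation (12), with $J/\theta\ge1$ and $2^D\ge D$, gives

$$\Delta\ge\frac{Jp^D}{D\theta}\ge(\kappa^4e^{-6k})^D .$$

#### 2. Unsatisfiable instances

We first show that $\phi(v)\ge\kappa\phi(u)$ for neighbours $u,v$. For $\lambda\ge1/(2k)$ this follows from Eq. (10). For smaller $\lambda$, Griffiths' inequality and Lemma 1(c,d) give

$$1+\sum_{w\ne v}\psi(\{v,w\})\le\sum_wC_{vw}(0)\le\frac{\Gamma}{\Gamma-kJ}\le2 .$$

The eigenvalue equations at $\{v\}$ and at $\emptyset$ combine to

$$(2\Gamma-E_1+E_0)\phi(v)=J\sum_e\big[\phi(\{v\}\oplus e)-\phi(v)\psi(e)\big].$$

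For $e=\{u,v\}$, the bracket lies between $\phi(u)-\phi(v)$ and $\phi(u)$. For $e=\{u,w\}$ not containing $v$, Eq. (10) places it between $0$ and $\phi(u)\psi(\{v,w\})+\phi(w)\psi(\{v,u\})$.

At a vertex maximizing $\phi(v)$, the upper bounds give $2\Gamma-E_1+E_0\le2kJ$. At an arbitrary vertex, the lower bounds then give $2k\phi(v)\ge\phi(u)-k\phi(v)$. So $\phi(v)\ge\phi(u)/(3k)\ge\kappa\phi(u)$.

We now compare the odd sector with a single violated clause moving on top of the even sector. The odd-sector gap is the minimum over nonconstant $f$ of $\mathcal E(f)/\min_c\sum_A\phi(A)^2(f(A)-c)^2$, where

$$\mathcal E(f)=\frac J2\sum_{A,e}\phi(A)\phi(A\oplus e)\,[f(A\oplus e)-f(A)]^2 .$$

Consider pairs $(v,B)$ with $B$ even and weight $\phi(v)^2\psi(B)^2$. Let $B$ follow the even-sector chain. Independently, let $v$ jump to each neighbour $u$ at rate $J\phi(u)/\phi(v)$.

The values $\phi(v)$ differ by a factor of at most $\kappa^{-D}$. Also, $\sum_v(h_v-h_o)^2\le MD\sum_{\{u,v\}}(h_u-h_v)^2$ for any function $h$ and any vertex $o$. The walk of $v$ therefore has gap at least $J\kappa^{2D}/(MD)$. The gap of the pair is the smaller of this gap and the even-sector gap $\Delta_{\rm even}$.

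Put $F(v,B)=f(B\oplus\{v\})$. By the second inequality in Eq. (10), each term in the Dirichlet form of $F$ is bounded by a term of $\mathcal E(f)$. Each term of $\mathcal E(f)$ is used at most $M+2$ times. By the third inequality and Cauchy–Schwarz,

$$\sum_A\phi(A)^2(f(A)-c)^2\le M\sum_{v,B}\phi(v)^2\psi(B)^2(F(v,B)-c)^2 .$$

Therefore

$$\Delta\ge\frac{\min\{\Delta_{\rm even},\,J\kappa^{2D}/(MD)\}}{M(M+2)} .$$

Since $M\le k^{D+1}$, Theorem 2 follows. ∎

The gap must vanish at $s=1$ in the unsatisfiable case, because any one of the $M$ clauses can be the violated one. This does not obstruct the algorithm. The variational principle gives $\langle|A|\rangle\le1+NJ/(2\Gamma)$. Stopping when $1-s$ is a small multiple of $1/N$ thus yields an optimal assignment with probability close to one.

#### 3. Closure of the tree hypergraph

The closure studied in Ref. [3] has $k=3$. Its dual graph $\mathcal G_g$ is the ball of radius $g$ in the cubic tree, with the leaves joined into a cycle in planar order. It has $N=3(3\cdot2^{g-1}-1)$ and $D\le2g$.

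**Theorem 3.** There is a constant $K_0$ such that, for large $N$, the satisfiable closure obeys

$$N^{-K_0}\le\min_s\Delta(s)\le K_0\frac{\ln\ln N}{\sqrt{\ln N}} .$$

*Proof.* The lower bound is Theorem 2. For the upper bound we find two nearly independent slow regions and excite both.

Set $\Gamma=1$. Let $R$ be a power of two in $(g/8,g/4]$, and let $K=R/48$. At $\lambda=0$ we have $\|\chi\|=1$. At $\lambda=4$ an isolated edge has correlation $\sqrt{4/5}$, so any two leaves have correlation at least $(4/5)^g$. Then $\|\chi\|\ge\|C(0)\|\ge(8/5)^g$. For large $g$ we can therefore fix $\lambda\le4$ with $\|\chi(\mathcal G_g)\|=K$. Let $f\ge0$ be a corresponding unit eigenvector.

*Cutting the graph.* Measure height from the cycle. For $0\le j<R$, let $F_j$ consist of the tree edges between heights $h$ and $h+1$ with $h\equiv j\pmod R$. These sets are disjoint, so one of them has $f\cdot\mathsf A_{F_j}f\le3/R$. Deleting it leaves trees of radius less than $R$, together with a ring of $3\cdot2^{g-1-j}$ identical blocks.

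There are $R$ disjoint ways to cut every $R$th link of this ring. Again one of them contributes at most $3/R$. By Lemma 1(c), after both deletions some component $U$ has

$$\|\chi(U)\|\ge K-6\lambda K^2/R\ge K/2 .$$

The graph $\mathcal G_g$ contains at least $2^{g/2}$ vertex-disjoint copies of $U$. If $U$ is a piece of the ring, use the other pieces. If $U$ is a tree, embed it in each of the binary subtrees of height $2R$ at the bottom of $\mathcal G_g$.

*A slow even observable.* Lemma 1(d) gives $\Delta_0(U)\le\sqrt{8/K}$. Put $t=\sqrt{K/8}$. By Lemma 1(b), there is a unit vector $h\ge0$ on $U$ with $h\cdot C^U(t)h\ge1/e$. Let $O_i=\sum_vh_vZ_v$ on the $i$th copy.

In the full graph, Griffiths' inequality gives $\langle O_i(0)O_i(t)\rangle\ge1/e$. Also $\|C(0)\|\le\sqrt K$ by Lemma 1(d). Applying this to $\sum_iO_i$, we find two copies with

$$0\le\langle O_1O_2\rangle\le\frac{\sqrt K}{2^{g/2}-1}.$$

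The observable $O=O_1O_2$ is even. Griffiths' inequality gives $\langle O(0)O(t)\rangle\ge e^{-2}$, and Lebowitz' inequality gives $\langle O^2\rangle\le3K$. For large $g$,

$$\tfrac18\le\langle O(0)O(t)\rangle-\langle O\rangle^2\le3Ke^{-\Delta t}.$$

Thus $\Delta\le\sqrt{8/K}\,\ln(24K)$. Restoring units multiplies this by $\Gamma\le1$, and $K$ is of order $\ln N$. ∎

## IV. Discussion

The contrast between trees and their closures, observed numerically in Ref. [3], holds in the thermodynamic limit. For a linear schedule, the adiabatic theorem [1] gives a fixed small error in time $O(N^2/\min_s\Delta^3)$. Every tree instance is therefore solved in time $O(N^2)$. Every closed instance of logarithmic diameter is solved, or optimized if unsatisfiable, in polynomial time. This includes the closure of the tree and, with high probability, instances on random regular dual graphs [20]. All of these problems are classically easy, so no quantum speedup is implied.

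On trees, the onset of order does not close the gap. For $\lambda>\lambda_c$ the proof of Lemma 2 gives a bulk magnetization bounded away from zero. Yet the zero-field bound behind Eq. (4) extends to $\lambda_1>\lambda_c$. This is consistent with the numerical finding that free Cayley trees order at a stronger coupling than the Bethe lattice [8].

Several questions remain open. We have not optimized the constants, and $c_k$ is not explicit. Theorem 3 neither confirms the exponent $0.77$ nor excludes a gap that closes only as a power of $\ln N$. Finally, variables that enter three or more clauses produce multispin interactions in the dual model. The GHS, Simon and Lebowitz inequalities are then unavailable, and a different method is needed.

## Appendix A: Proof of Lemma 1

(a) The entries of $C(t)$ decay at least at rate $\Delta_0$. Conversely, let $f$ be the ratio of a real first excited state to the ground state, in the $Z$ basis. For large $\alpha$, both functions $\alpha\sum_vZ_v\pm f$ are increasing. Apply FKG to one of them at time $0$ and the other at time $t$. The cross terms cancel by time reversal, leaving $e^{-\Delta_0t}\le\alpha^2\sum_{u,v}C_{uv}(t)$.

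(b) Simon's inequality gives $\|C(nt)\|\le\|C(t)\|^n$. Together with (a), this proves the first bound. The matrix $C(t)$ is positive semidefinite and decreasing in $t\ge0$ as a quadratic form. Hence $2t\|C(t)\|\le\|\chi\|$. Taking $t=\|\chi\|$ proves the second bound.

(c) By Lebowitz' inequality, the derivative of $\chi$ with respect to a common coupling on the edges of $F$ is at most $\chi\mathsf A_F\chi$ entrywise. For the first statement, take $F$ to be all edges, use $\|\mathsf A_F\|\le k$, and integrate. For the second, integrate the coupling on $F$ from $0$ to $J$ and use the monotonicity of $\chi$.

(d) Griffiths' inequality gives $C_{uv}(t)\ge C_{uv}(0)e^{-2\Gamma|t|}$, which integrates to the first bound. For a unit vector $f$, let $\rho$ be the spectral measure of $O=\sum_vf_vZ_v$ in the ground state, as a function of excitation energy $E$. Then

$$f\cdot C(0)f=\int d\rho,\qquad f\cdot\chi f=2\int\frac{d\rho}E,\qquad\int E\,d\rho=\tfrac12\langle[O,[H,O]]\rangle\le2\Gamma .$$

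Cauchy–Schwarz gives the second bound, and $E\ge\Delta_0$ gives the third. ∎

## Appendix B: Magnetization in a slab

We prove Lemma 2. By Griffiths' inequality it suffices to take $\Gamma=\Gamma_1$.

Since $\lambda_1>\lambda_c$, there is $r\ge1$ with $c(r,0)>b^{-r}$. By monotone convergence, there are finite $R$ and $L\ge1$ such that the equal-time correlation at distance $r$ already has a value $\rho>b^{-r}$ in a finite region. This region is the $R$-neighbourhood of the geodesic, during the times $[-L,L]$, with free boundary conditions.

Let a *block* consist of generations $0,\dots,n$ of a branch during $[-L,L]$, where $n=jr+2R$. Chain Griffiths' inequality along the geodesic from the root $w$ to a vertex $w'$ of generation $n$. This gives $\langle Z_w(0)Z_{w'}(0)\rangle\ge c\rho^j$ within the block, with $c>0$ independent of $j$.

We use the space-time random-cluster representation [18,21]. Two-point functions are connection probabilities, and the magnetization is the probability of connection to a frozen line. The measure is positively associated. It dominates percolation with cuts at rate $2\Gamma$ and links at rate $J=1$. It also dominates the product of the free measures on disjoint blocks with independent rate-one links between blocks.

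Partition the branch into blocks. Call a child of $w'$ *reached* if all of the following occur:

1. $(w,0)$ is connected to $(w',0)$ within the block.
2. The lines $w$ and $w'$ have no cut during $[0,1]$.
3. There is a link from $w'$ to that child during $[0,1]$.

Under the product measure this has probability at least $c'\rho^j$, with $c'>0$ independent of $j$. Each reached child is the root of a new block, so the reached roots form a Galton–Watson process. Its mean offspring number is at least $c'b^{n+1}\rho^j$. This exceeds one for large $j$, because $b^r\rho>1$.

The process then survives with probability $\mu>0$. On survival, $(w,0)$ is connected to arbitrarily deep lines. Freezing all spins below any given depth therefore yields $\langle Z_w(0)\rangle\ge\mu$. Choose that depth below $T$. Freezing the remaining spins outside $T$ only increases the magnetization. ∎

## Appendix C: Weight of bad cells

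We prove Lemma 4. Since $T$ is bipartite, $\mathcal S$ contains a subset $\mathcal S'$ of at least half its size in which no two cells of the same window are adjacent. Distinct cells of $\mathcal S'$ involve disjoint families of bridges.

A bad cell is either *empty*, with no mark, or *crowded*, with a violation of the spacing condition. Fix one of these two types for each cell of $\mathcal S'$.

Requiring cells to be empty amounts to deleting their couplings. This changes the single-replica partition function from $\mathcal Z$ to $\mathcal Z'$.

For each crowded cell, bound the indicator by the number of offending marks and pairs of marks. Then resum all the other bridges. Each specified bridge inserts a factor of absolute value at most $2$ and has $k$ possible edges. The insertion in Eq. (5) has absolute value at most $1$. The total weight is therefore at most

$$(\mathcal Z'/\mathcal Z)^2\,(4k\delta+4k^2\ell\delta)^{\#\text{crowded}} .$$

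The ratio $\mathcal Z/\mathcal Z'$ is the average of the exponential of the deleted couplings. Expand this exponential, noting that every term is nonnegative. For each empty cell, keep the terms of order zero and two on one incident edge. By Griffiths' inequality we may factorize over cells and bound each correlation by that of uncoupled lines. This gives

$$\mathcal Z/\mathcal Z'\ge u(\ell)^{\#\text{empty}},\qquad u(\ell)=1+\frac12\int_0^\ell\!\!\int_0^\ell e^{-4\Gamma_1|t-t'|}\,dt\,dt' .$$

Summing over the types bounds the weight by $[u(\ell)^{-2}+4k\delta+4k^2\ell\delta]^{|\mathcal S'|}$. Since $u(\ell)\to\infty$, we can choose first $\ell$ and then $\delta$ so that the bracket is at most $\min\{1,\varepsilon^2\}$. ∎
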